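\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\T}{\mathsf T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Integrality of membrane indices]{Integrality of membrane indices of fivefolds\\ via conifold flops}
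\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schuler conjectured that the all-genus equivariant Gromov--Witten series of a Calabi--Yau fivefold is governed by rational functions with cyclotomic denominators, whose coefficients are integers when the torus action is skeletal. We prove this in every curve class for all GKM actions and for all skeletal toric actions. No anti-diagonality is assumed. The proof constructs integral bases for the five-leg vertex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{The integrality conjecture}
Let $Z$ be a smooth quasi-projective Calabi--Yau fivefold, and let a torus $\T$ act on $Z$ preserving the volume form. The \textbf{membrane indices} $\Omega_\beta$ are defined by
\[
\GW_\beta(Z,\T)=\sum_{g\ge0}u^{2g-2}\int_{[\overline M_g(Z,\beta)]^{\rm virt}_\T}1=\sum_{k\mid\beta}\frac1k\,\Omega_{\beta/k}(ku).
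\]
The integrals are equivariant residues, and $u$ only records the degree in the torus weights. Write $q^a=e^{ua}$ and put
\[
R_\T=\ZZ\big[q^{a/2},\,(1-q^{a/2})^{-1}\ \big|\ a\text{ a non-zero weight of }\T\big].
\]

\begin{conjA}[\cite{Sch}]
We have $\Omega_\beta\in R_\T[\frac12]$. If the action is skeletal, then $\Omega_\beta\in R_\T$.
\end{conjA}

We call an action \textbf{skeletal} if it has finitely many fixed points and finitely many complete invariant curves. We call it \textbf{GKM} if it has finitely many fixed points and one-dimensional orbits. The latter, stronger condition is the literal definition of skeletal in \cite{Sch}. The actions studied there satisfy only the former, since two opposite tangent weights produce infinitely many non-compact orbits.

Schuler \cite[Thm.~B]{Sch} proved the skeletal case under two further hypotheses: every fixed point has two opposite tangent weights, and the curves avoid these directions. One more specialisation for $\Tot\cO_{\PP^2}(-1)^{\oplus3}$ is treated in \cite{DS}. For general weights there are conjectural formulae in degree one \cite{GPS} and numerical evidence \cite{HS}. We remove both hypotheses.

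\begin{thmB}[Theorems \ref{thm:gkm} and \ref{thm:toric}]
We have $\Omega_\beta\in R_\T$ for every $\beta$ in each of the following cases:
\begin{enumerate}
\item the action is GKM;
\item $Z$ is toric, $\T$ acts through the dense torus, and the action is skeletal.
\end{enumerate}
\end{thmB}

\subsection{A vertex formalism for general weights}
Localisation expresses $\GW_\beta$ through a five-leg vertex of quintuple Hodge integrals. Theorem B follows from a sharper form of the next statement.

\begin{thmC}[Theorems \ref{thm:edge} and \ref{thm:vertex}]
There are bases of the state spaces of the legs in which all coefficients of the vertices and edges are Laurent polynomials over $\ZZ$, divided by products of factors $1-q^{a/2}$. Each $a$ is a combination of at most two tangent weights at one fixed point.
\end{thmC}

The bases are supplied by chains of rational curves. Flops of these chains compute the vertex with two legs, constrain it with three, and reduce four and five legs to three. We work one prime at a time, which lets us adapt the flops to the prime. The resulting control of the poles is what preserves integrality when the weights are specialised.

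\subsection{Outline of the paper}
Section \ref{sec:form} states the formalism and deduces Theorem B. Examples follow in Section \ref{sec:ex}, and the formalism is proved in Section \ref{sec:proof}. The proof uses a theorem on the resolved conifold times $\CC^2$, established in Appendix \ref{app}.

\subsection{Context \& Prospects}
\subsubsection{Limitations}
We do not prove Conjecture A in full. For non-skeletal restrictions of a GKM action we obtain $\Omega_\beta\in R_\T\otimes\QQ$ (Corollary \ref{cor:sub}), but do not exclude odd denominators. For skeletal actions that are neither toric nor GKM we need the condition of Theorem \ref{thm:gkm}. Some anti-diagonal actions violating it are covered by \cite{Sch}.

\subsubsection{Earlier ideas}
Our only all-genus evaluation is imported from \cite{Sch}, namely the reduction of anti-diagonal vertices to the topological vertex \cite{LLLZ,MOOP}. Our two-leg formula has the shape of the stable pairs formula of Kononov--Okounkov--Osinenko \cite{KOO}. The series $J_\lambda$ of Section \ref{sec:ker} are modelled on Okounkov's vertex functions \cite{Ok}, and their residue recursion is of Givental's type. We use no result about stable pairs. Non-equivariant flop invariance in all genera is due to Iwao--Lee--Lin--Wang \cite{ILLW}. The appendix is guided by the conifold gap \cite{HK} and by the blob expansions of \cite{BoS}.

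\section{The vertex formalism}\label{sec:form}

\subsection{Preliminaries}
Let $N=\ZZ^5/\ZZ(1,\dots,1)$ and let $\Bbbk$ be the fraction field of the symmetric algebra of $N_\QQ$. Put $\FF=\Bbbk((u))$ and $R_0=\ZZ[q^{a/2}\mid a\in N]$, and let $K\subset\FF$ be the fraction field of $R_0$. We write $[a]=q^{a/2}-q^{-a/2}$.

Let $\Sym$ denote the ring of symmetric functions in an alphabet $X$. In plethystic notation, monomials in $q^{a/2}$ and in the other variables are line elements. The numbers $h_n[1/(1-t)]=\prod_{i\le n}(1-t^i)^{-1}$ show the following: if all $[na]$, $n\geq1$, are units in a ring $\cO\supset R_0$, then $X\mapsto[a]^{\pm1}X$ is an automorphism of $\Sym_\cO$. They also show that $\Exp$ preserves series with coefficients in $R_\T$. By triangularity so does its inverse, cf.~\cite[Lem.~A.1]{Sch}.

\subsection{Vertices and edges}
A \textbf{vertex} is a quintuple $\omega$ of generators of $N$ with sum zero. Its entries are its \textbf{legs}. A leg $\epsilon$ carries the space $F_\epsilon=\FF[\alpha_1,\alpha_2,\dots]$, with $\deg\alpha_k=k$. Put $\Lambda_g(a)=\sum_i(-1)^i\lambda_ia^{g-1-i}$ and
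\[
V(\omega)=\exp\sum_{g\ge0,\,n\ge1}\frac{u^{2g-2}}{n!}\int_{\overline M_{g,n}}\prod_{i=1}^5\Lambda_g(\omega_i)\prod_{j=1}^n\sum_{i,k}\frac{\alpha^{(i)}_k}{\omega_i/k-\psi_j},
\]
with the usual unstable terms. For a set $I$ of legs, $V_I$ is obtained by setting the variables of the other legs to zero. Statements about such series are meant degree by degree.

An \textbf{edge} joins $(\epsilon,a_1,\dots,a_4)$ to $(-\epsilon,a_1',\dots,a_4')$, where $a_j'\in a_j+\ZZ\epsilon$. For $0\ne\delta\in N_\QQ$ choose functions $\gamma_\delta:N_\QQ\setminus\QQ\delta\to\Bbbk^\times$ with
\[
\gamma_\delta(a+\delta)=a\,\gamma_\delta(a),\qquad\gamma_{-\delta}(a)\,\gamma_\delta(a+\delta)=1 .
\]
By virtual localisation \cite{GP,LS}, disconnected invariants are obtained from the vertices by Wick contraction along the edges. The variable $\alpha_k$ is contracted with $\alpha_k$, with the factor
\begin{equation}\label{eq:edge}
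c_k(\epsilon)\prod_{j=1}^4\frac1{\gamma_{\epsilon/k}(a_j)\gamma_{-\epsilon/k}(a_j')},\qquad c_k(\epsilon)=\frac{(-1)^{k-1}\epsilon^2}{k\,k!^2(\epsilon/k)^{2k}} .
\end{equation}
This factor does not depend on the choice of $\gamma$. From now on we absorb the $\gamma$-factors into the vertices by rescaling the $\alpha_k$, and we call the original variables \textbf{bare}. Every edge of weight $\epsilon$ is then the same perfect pairing $\langle\ ,\ \rangle$ of $F_\epsilon$ with $F_{-\epsilon}$.

\subsection{Bases}
A \textbf{framing} of the leg $\epsilon$ of $(\epsilon,a_1,\dots,a_4)$ is a quadruple $z$ with $z_j\in a_j+\ZZ\epsilon$ and $\sum z_j=0$. Put $M=\prod_j[z_j]$. For a leg $x$ with framing $z$ and a \textbf{colour} $c\in\{1,2,3,4\}$ consider the vertex
\[
v_c(x)=\big(x,\ z_c-x,\ (z_j)_{j\ne c}\big).
\]
Its first two legs both have $z$ as a framing. They define an operator $T_c$ from $F_{x-z_c}$ to the completion of $F_x$.

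\begin{prop}\label{prop:two}
There are graded isomorphisms $B_{\epsilon,z}:\Sym_\FF\to F_\epsilon$, independent of the ordering of $z$, with the following properties.
\begin{enumerate}
\item In the bases $B_{\pm\epsilon,z}$ we have $\langle\Exp(AX),\Exp(A'X)\rangle=\Exp(AA'/M)$.
\item In the bases with framing $z$ we have $T_cf=\Exp([z_c]X)\,f\big[X+[z_c]/M\big]$.
\item In bare variables $B_{\epsilon,z}$ is compatible with automorphisms of $N$. At each order in $u$, the denominators of $B_{\epsilon,z}^{\pm1}$ are products of linear forms in the planes $\QQ\epsilon+\QQ z_j$.
\end{enumerate}
\end{prop}

\subsection{Lattices}
Fix a height one prime $\fp$ of $R_0$, with local ring $\cO$. If $\fp$ contains $1-q^{a/2}$ for some $a\ne0$, put $\ell=\QQ a$. This line is well defined since $\fp$ has height one. Otherwise put $\ell=0$.

The leg $\epsilon$ is \textbf{resonant} if $0\neq\ell\subset\QQ\epsilon+\QQ a_j$ for some $j$. If moreover $\epsilon\notin\ell$, this \textbf{partner} $j$ is unique. The \textbf{slope} of a framing is then the rational number $r$ with $z_j\equiv r\epsilon\bmod\ell$.

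Put $L(\epsilon,z)=B_{\epsilon,z}(\Sym_\cO)$. If the leg is not resonant, or if the slope is non-zero, all $[nz_i]$ are units. In that case $L(\epsilon,z)$ and $L(-\epsilon,z)$ are dual lattices.

\begin{thm}\label{thm:edge}
\begin{enumerate}
\item The $K$-span of $L(\epsilon,z)$ is independent of the framing.
\item If the leg is not resonant, $L=L(\epsilon,z)$ is independent of the framing.
\item Suppose it is resonant and $\epsilon\notin\ell$. Then all framings of negative slope give one lattice $L^-$, all framings of positive slope give one lattice $L^+$, and $L^-\subset L^+$.
\end{enumerate}
\end{thm}

In case (iii), $L^+$ at one end of an edge is dual to $L^-$ at the other end.

\begin{thm}\label{thm:vertex}
\begin{enumerate}
\item If no leg in $I$ is resonant, then $V_I\in\bigotimes_IL$.
\item Suppose $\ell=\QQ(\omega_2-r\omega_1)$ with $r\ne0$, so that exactly the first two legs are resonant. Then $V\in L^{\operatorname{sign}r}\otimes L^+\otimes L\otimes L\otimes L$.
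\end{enumerate}
\end{thm}

\subsection{On Conjecture A}
Let the action be skeletal. For an effective combination $\mathbf d$ of complete invariant curves, let $\GW^\bullet_{\mathbf d}$ be the contribution of maps with image cycle $\mathbf d$ to the disconnected series. Since the plethystic logarithm preserves $R_\T$, it suffices to prove $\GW^\bullet_{\mathbf d}\in R_\T$.

Call a smooth invariant rational curve \textbf{generic} if, at its fixed points, no normal weight is proportional to the tangent weight. For a GKM action all complete invariant curves are generic.

\begin{thm}\label{thm:gkm}
If $\mathbf d$ is supported on generic curves, then $\GW^\bullet_{\mathbf d}\in R_\T$.
\end{thm}

\begin{proof}
The weights of each vertex and each edge of the support are images of universal ones under a homomorphism from $N$ to the weights of $\T$. By genericity it is injective on each plane $\QQ\omega_i+\QQ\omega_j$ with $i$ in the support. Choose a framing for every half-edge. By Proposition \ref{prop:two}(iii) the bases specialise, so we may perform the contraction in these bases.

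By Theorems \ref{thm:edge}(ii) and \ref{thm:vertex}(i), each universal coefficient lies in $\cO$ unless $\ell$ is a line in one of those planes. As $R_0$ is factorial, its denominator divides a product of factors $1-q^{a/2}$ with $a\neq0$ in those planes. Hence it specialises into $R_\T$.
\end{proof}

\begin{thm}\label{thm:toric}
If $Z$ is toric and $\T$ acts skeletally through the dense torus, then $\GW^\bullet_{\mathbf d}\in R_\T$ for all $\mathbf d$.
\end{thm}

\begin{proof}
The four-dimensional Calabi--Yau torus $\widehat\T$ has weight lattice $N$, and its action is GKM. Its invariant therefore lies in $R_{\widehat\T}$, and it restricts to the invariant of $\T$. We must show that it lies in $\cO$ whenever $\ell\ne0$ vanishes on $\T$.

The $\T$-fixed points are isolated, so $\ell$ contains no tangent weight. Thus each vertex has either no resonant leg or exactly two. In the second case they span a toric surface $\Sigma$, on which $\T$ acts through a one-dimensional quotient. The resonant edges are the edges of such surfaces, and each vertex lies on at most one of them.

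Orient the edges of $\Sigma$ by the flow. Vertices with $r>0$ are sources or sinks, and those with $r<0$ are saddles. If $\Sigma$ had both a source and a sink, its general orbits would have complete closures, which is excluded. So, after possibly reversing the flow, it has no source. Assign $L^-$ to outgoing and $L^+$ to incoming half-edges, and $L$ to all non-resonant ones. Every vertex is integral by Theorem \ref{thm:vertex}, and every edge pairs dual lattices by Theorem \ref{thm:edge}.
\end{proof}

\begin{cor}\label{cor:sub}
Let $\T$ be a subtorus of a torus $\widehat\T$ whose action is Calabi--Yau and GKM. If the $\T$-fixed loci of the moduli spaces are proper, then $\Omega_\beta\in R_\T\otimes\QQ$.
\end{cor}

\begin{proof}
The reduced denominator of the index for $\widehat\T$ is a product of cyclotomic polynomials in $q^{a/2}$ with $a$ primitive. Suppose $a|_\T=0$. By properness no coefficient in $u$ has a pole along $a=0$, so $q^{a/2}-1$ does not occur. The other cyclotomic polynomials restrict to non-zero integers.
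\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Chains}
For a chain of vertices of colours $c_1,\dots,c_n$, Proposition \ref{prop:two} gives
\[
\GW^\bullet=\Exp\sum_{i<j}Q_i\cdots Q_{j-1}\frac{[z_{c_i}][z_{c_j}]}{M}.
\]
With two colours these are the strip geometries of \cite{Sch,HS}, now with general weights. For $n=2$ and $c_1=c_2$ we obtain the formula for $\Tot\cO_{\PP^1}(-2)\times\CC^3$ conjectured in \cite{BS}.

\subsection{Local homogeneous spaces}
Theorem B applies to $\Tot\cO_{\PP^2}(-1)^{\oplus3}$, $\Tot\cO_{\PP^3}(-2)^{\oplus2}$ and $\Tot K_{\PP^4}$ with their full Calabi--Yau tori. It also applies to the non-toric fivefold $\Tot K_{\mathrm{Gr}(2,4)}$ with the maximal torus of $\mathrm{PGL}_4$. None of these actions has opposite tangent weights.

\section{Proof of the vertex formalism}\label{sec:proof}

\subsection{The conifold}
Glue $v_1(x)$ to $v_2(x-z_1)$ with a factor $Q^{\deg}$ on the edge. This is $\Tot\cO_{\PP^1}(-1)^{\oplus2}\times\CC^2$. Its \textbf{flop} glues $v_2(x)$ to $v_1(x-z_2)$ with $Q^{-\deg}$. Both geometries have the four \textbf{charged} legs $x$, $z_1+z_2-x$, $z_1$, $z_2$, and two \textbf{neutral} legs of each weight $z_3$, $z_4$. Let $\mathcal Z(Q)$ be the term of the glued series without external legs.

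Divide the glued series by $\mathcal Z(Q)$. Apply homogeneous functionals, of total degree $n$, to the charged legs, and take the part of total degree $d_j$ in the two legs $z_j$, for $j=3,4$. An $\FF[Q^{\pm1}]$-linear combination $\cA$ of such vectors is an \textbf{amplitude} of bidegree $(d_3,d_4)$. Its flop $\cA^+$ is the same combination for the flopped geometry, with each term multiplied by $Q^n$.

\begin{thm}\label{thm:con}
\begin{enumerate}
\item $\mathcal Z(Q)=\Exp\big(Q/([z_3][z_4])\big)$.
\item In bidegree $(0,0)$, $\cA=\cA^+$ is a Laurent polynomial in $Q$.
\item Let $\Psi_3,\Psi_4$ be non-singular square matrices whose columns are amplitudes of bidegree $(d_3,0)$ and $(0,d_4)$. Then $\det\Psi_j=\Exp(Qm_j/[z_j])\,P_j$ with $m_j\in R_0$ and $P_j\in\FF[Q^{\pm1}]$. Every amplitude of bidegree $(d_3,d_4)$ satisfies
\[
\cA=(\Psi_3\otimes\Psi_4)C,\qquad\cA^+=(\Psi_3^+\otimes\Psi_4^+)C
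\]
for one vector $C$ over $\FF(Q)$. Moreover, $DP_3P_4C$ is a Laurent polynomial, where $D$ is a product of factors $1-Qq^{a/2}$.
\item An amplitude of bidegree $(d,0)$ vanishes if its coefficient of $\alpha_1^{d-1}\otimes\alpha_1$ does.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app}. By symmetry the theorem holds for any two distinct colours.

\subsection{Two legs}
\begin{proof}[Proof of Proposition \ref{prop:two}]
Put $T_c(P)=P^{\deg}T_cP^{-\deg}$ and $\mathcal Z_{cc'}(Q)=\Exp(Q[z_c][z_{c'}]/M)$. For $c\ne c'$, Theorem \ref{thm:con}(i),(ii) gives
\[
T_c(P)T_{c'}(P')/\mathcal Z_{cc'}(P'/P)=T_{c'}(P')T_c(P)/\mathcal Z_{cc'}(P/P'),
\]
and the matrix entries are Laurent polynomials. Consider the vacuum expectation of
\[
T_{c'}(P'_m)\cdots T_{c'}(P_1')\,T_c(P_1)\cdots T_c(P_n)\Big/\prod_{i,j}\mathcal Z_{cc'}(P_i/P_j').
\]
All its monomials have non-negative total degree in the $P_i$. Exchanging adjacent factors of different colours does not change the series. After all $T_c$ have moved to the left, the monomials have non-positive degree. So only degree zero occurs.

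Let $|c\rangle$ be the vector $T_c(P_1)\cdots T_c(P_n)1$ divided by its degree zero part, and define the covector $\langle c'|$ likewise. We have shown that
\[
\langle c'|c\rangle=\Exp\Big([z_c][z_{c'}]\sum_iP_i\sum_jP_j'^{-1}\Big/M\Big)\qquad(c\ne c').
\]
For $m,n\ge d$, the degree $d$ part of this kernel has rank $\dim(F_\epsilon)_d$. So the coefficients of $|c\rangle$ span $F_\epsilon$, and those of $\langle c'|$ span its dual.

Define $B$ by requiring $\langle1|Bf\rangle=f\big[[z_1]\sum P_j'^{-1}/M\big]$. Then $|c\rangle=\Exp([z_c]\sum P_i\,X)$ for $c\ne1$. This determines $\langle c'|$ for every colour by the analogous formula, and hence gives the same formula for $|1\rangle$. In particular $B$ is symmetric in the colours. The covectors are the chain vectors of the leg $-\epsilon$, which gives (i). Adding one vertex to a chain gives (ii).

The edges of a chain of colour $c$ have normal bundle $\cO(-2)\oplus\cO^{\oplus3}$, so the product in \eqref{eq:edge} is a polynomial. Hence the denominators of the bare chain vector are products of the $z_j$ and of forms in $\QQ\epsilon+\QQ z_c$. Ratios of $\gamma$-factors for the leg $\epsilon$ involve only the planes in (iii). This proves (iii) for $B$, and (i) gives it for $B^{-1}$.
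\end{proof}

\subsection{Three legs}
Consider $v_1(x)$, put $y=z_1-x$, and fix the degree $d$ on the leg $z_3$. All polynomials in $w=(w_1,\dots,w_d)$ are understood to be symmetric. Write $W=\sum w_j$ and $W^*=\sum w_j^{-1}$.

\begin{lem}\label{lem:phi}
There is a linear map $\Phi_x:\FF[w^{\pm1}]\to(F_{z_3})_d$ with the following property. Pairing $V_{\{x,y,z_3\}}$ with $B_{-x,z}\Exp(A'X)$ and $B_{-y,z}\Exp(AX)$ gives
\begin{equation}\label{eq:three}
\Exp\Big(\frac{AA'+[z_1](A+A')}M\Big)\ \Phi_x\Big(\Exp\Big(-\frac{AW+A'W^*}{[z_3]}\Big)\Big).
\end{equation}
It satisfies $\Phi_x(e_df)=(-1)^d\,\Phi_{x-z_3}(f)$, where $e_d=w_1\cdots w_d$.
\end{lem}

\begin{proof}
Let $\varphi_x(A',A)$ be the pairing divided by the first factor. For the colours $1$ and $3$ the leg $z_3$ is charged, so Theorem \ref{thm:con}(ii) gives
\[
\varphi_x(A',A+[z_3]P)=P^d\,\varphi_{x-z_3}(A'+[z_3]/P,A).
\]
Thus $\varphi_x([z_3]\sum Y_i',[z_3]\sum Y_i)$ has degree at most $d$ in each variable. It is therefore the value of a functional $\Phi_x$ on $\prod(1-Y_iw_j)\prod(1-Y_i'w_j')$, for two sets $w,w'$ of $d$ variables. The identity above becomes
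\[
\Phi_x(e_k(w)h)=(-1)^d\,\Phi_{x-z_3}(e_{d-k}(w')h).
\]
Comparing with the case $k=d$ shows that $\Phi_x$ kills the ideal generated by the $e_k(w)-e_d(w)e_{d-k}(w')$. So we may set $w'=w^{-1}$.
\end{proof}

Exchanging $x$ and $y$ replaces $w$ by $w^{-1}$. The quadruple $z^y=(x,y+z_3,z_2,z_4)$ is a framing of both legs $y$ and $z_3$. In the next lemma $\cO$ may also be $K$ or $\FF$.

\begin{lem}\label{lem:span}
Suppose all $[na]$ are units for the entries $a$ of $z$ and $z^y$. Suppose that $L(-y,z)$ and $L(-y,z^y)$ agree in degrees at most $b$, where $b\ge d-1$. Then $\Phi_x(\cO[w]_{\le b})=L(z_3,z^y)_d$.
\end{lem}

\begin{proof}
Pairing $V_{\{y,z_3\}}$ with $B_{-y,z}(g)$ gives $\Phi_x\big(g\big[[z_1]/M-W/[z_3]\big]\big)$. So the left side is the image of $L(-y,z)_{\le b}$. In the framing $z^y$ this two-leg vertex is given by Proposition \ref{prop:two}(ii). Modulo a unipotent substitution, its image in degree $d$ is $\sum_{i\le b}h_{d-i}\big[[y+z_3]X\big]\cdot(\Sym_\cO)_i$. This is all of $(\Sym_\cO)_d$.
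\end{proof}

Now apply \eqref{eq:three} at both vertices of the conifold. For $f\in\FF[Q^{\pm1}][w^{\pm1}]$ we obtain an amplitude $\cA(f)$ of bidegree $(d,0)$. Its component with degrees $(d_1,d_2)$ at the two vertices is
\begin{equation}\label{eq:A}
\cA_{d_1,d_2}(f)=(\Phi^{(1)}\otimes\Phi^{(2)})\Big(f[W_1+W_2/Q]\ \Exp\frac{Q\big([z_1][z_2][z_4]W_1W_2^*-[z_2]W_1-[z_1]W_2^*\big)}{[z_3]}\Big).
\end{equation}

Take $f=g(w^{-1})h(Qw)$, where $g,h\in\Sym$ are divisible by $e_{d_1}$ and $e_{d_2}$ respectively. At $Q=0$ only the component $(d_1,d_2)$ survives, and it equals $\Phi^{(1)}(g(w^{-1}))\otimes\Phi^{(2)}(h)$. By Lemmas \ref{lem:phi} and \ref{lem:span} these vectors span. So there are $f_i\in\FF[Q][w^{\pm1}]$ for which the matrix with columns $\cA(f_i)$ is invertible over $\FF[[Q]]$. We call such a matrix a \textbf{frame}.

\subsection{The kernel of $\Phi$}\label{sec:ker}
Put $\fq=q^{z_3}$, $t_i=q^{-z_i}$ and $w_0=q^{(z_1+z_3)/2}$, so that $t_1t_2t_4=\fq$. Write $K=K_0(s)$, where $s=q^{y/2}$ and $K_0$ is generated by the $q^{z_c/2}$.

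Let $\pi$ be a reverse plane partition of shape $\lambda\vdash d$. Order the boxes $\square=(i,j)$, $0\le i<\lambda_{j+1}$, row by row. Put $w_\square=w_0t_2^it_4^j\fq^{\pi(\square)}$ and
\[
\mathsf N(\pi)=\frac{1-t_1}{1-\fq}\Big(\sum_\square\frac{w_0}{w_\square}-(1-t_2)(1-t_4)\sum_{\square<\square'}\frac{w_\square}{w_{\square'}}\Big).
\]
Then $\mathsf N(\pi)-\mathsf N(0)$ is a Laurent polynomial. Let $\Exp'$ denote the plethystic exponential with the constant term of its argument omitted. Define
\[
J_\lambda:K[w^{\pm1}]\to K_0((s)),\qquad J_\lambda(f)=\sum_\pi q^{|\pi|y}\Exp'\big(\mathsf N(\pi)-\mathsf N(0)\big)\,f(w_\square).
\]
The leading terms are evaluations at distinct points, so the $J_\lambda$ are linearly independent.

\begin{prop}\label{prop:ker}
The kernel of $\Phi_x$ is defined over $K$, and every $J_\lambda$ vanishes on its $K$-points.
\end{prop}

\begin{proof}
Let $d=1$. In the framing $z^y$, the vertices $v_1(x)$ and $v_1(x-z_3)$ with the single leg $z_3$ are $\Exp([y+z_3]X)$ and $\Exp([x]X)$. Hence
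\[
\Phi_x(w^{n+1})=-\frac{[x-nz_3]}{[y+(n+1)z_3]}\,\Phi_x(w^n).
\]
By the $\fq$-binomial theorem $J_{(1)}(w^n)=w_0^n(q^y\fq^{n+1};\fq)_\infty/(q^{-x}\fq^n;\fq)_\infty$, which obeys the same recursion. Now let $d\ge2$, assume the claim in lower degrees, and take $f_0\in\ker\Phi_x$.

\emph{Step 1: deforming $f_0$.} Let the $f_i$ give a frame at $x-nz_3$. By Lemma \ref{lem:phi}, the matrix of the $\cA(e_d^nf_i)$ is that frame with its $(d_1,d_2)$ rows multiplied by $\pm Q^{-nd_2}$. Write $\cA(f_0)=\sum C_i\,\cA(e_d^nf_i)$. The $C_i$ are rational by Theorem \ref{thm:con}(iii). Since $\cA_{d,0}(f_0)=O(Q)$, they vanish at $Q=0$ for large $n$. Clearing denominators gives $f\in\FF[Q][w^{\pm1}]$ with $\cA(f)=0$ and $f|_{Q=0}=f_0$.

Expand $f$ in a $K$-basis of $\FF$. By induction and \eqref{eq:A}, each coefficient is killed by $\cA_{d-1,1}$, hence by $\cA$ according to Theorem \ref{thm:con}(iv). Its value at $Q=0$ therefore lies in $\ker\Phi_x$. So the kernel is defined over $K$, and we may assume $f\in K_0[s,Q][w^{\pm1}]$.

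\emph{Step 2: residues.} Let $(i,j)$ be the last box of $\lambda$, and let $\bar\lambda$ be $\lambda$ without it. By induction we may replace $\Phi^{(1)}\otimes\Phi^{(2)}$ by $J_{\bar\lambda}\otimes J_{(1)}$ in the equation $\cA_{d-1,1}(f)=0$. Specialise the $q^{z_c/2}$ to very general complex numbers with $|\fq|<1$. Put $\chi(w)=\Exp(-Q[z_2]w/[z_3])$ and $v=q^{(z_2+z_3)/2}\fq^m/Q$. The $m$-th coefficient of $J_{(1)}$ at the second vertex is a constant times $q^{my}\chi(v)$. We obtain
\[
\sum_{\pi,\,m\ge0}q^{(|\pi|+m)y}\Exp'(\mathsf N(\pi))\,\chi(v)\prod_\square\chi(w_\square)\,\Exp\Big(\frac{(1-t_1)\big(w_0-(1-t_2)(1-t_4)\sum w_\square\big)}{(1-\fq)v}\Big)f(w_\square,v)=0 .
\]
Each coefficient in $s$ is a finite sum of meromorphic functions of $Q$.

For $n\ge0$ let $Q_n$ be the point at which $v=w_0t_2^it_4^j\fq^{m'}$, where $m'=m-n$. The $\chi$-factors are finite and non-zero there. Let $\mathbf 1(\square)$ be $1$ if $\square\in\bar\lambda$ and $m'\ge\pi(\square)$, and $0$ otherwise. The last exponential has a pole of order
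\[
\mathbf 1(i-1,j)+\mathbf 1(i,j-1)-\mathbf 1(i-1,j-1)
\]
at $Q_n$. The terms containing $t_1=\fq/t_2t_4$ do not contribute, because no box of $\bar\lambda$ dominates $(i,j)$. This order is at most one. It equals one exactly when the entry $m'$ extends $\pi$ to a reverse plane partition of shape $\lambda$.

Taking the residue gives $J_\lambda(f\prod\chi)=0$ at $Q=Q_n$. After division by the value of $\prod\chi$ at $\pi=0$, each coefficient in $s$ is rational in $Q$. It vanishes at every $Q_n$, hence identically. Setting $Q=0$ gives $J_\lambda(f_0)=0$.
\end{proof}

\begin{lem}\label{lem:mero}
Let $f\in\ZZ[w^{\pm1}]$, and specialise the $q^{z_c/2}$ very generally. Then $J_\lambda(f)$ extends meromorphically to $s\in\CC$. Its poles satisfy $q^{-nx+mz_3}=1$ if $|\fq|<1$, and $q^{ny+mz_3}=1$ if $|\fq|>1$, with $n\ge1$ and $m\in\ZZ$. In the first case $m\ge0$ if $f$ is a polynomial.
\end{lem}

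\begin{proof}
Let $\tilde\fq=\fq^{\pm1}$ with $|\tilde\fq|<1$. Apart from $f$, the summand is a product of one factor for each pair of boxes, depending on $k=\pi(\square)-\pi(\square')$, and one for each box, depending on $k=\pi(\square)$. For large $|k|$ the ratio of consecutive values of a factor is a rational function of $\fq^k$. For a pair it tends to $1$ as $k\to\pm\infty$. For a box it tends to $\varrho=q^yt_1=q^{-x}$ if $|\fq|<1$, and to $\varrho=q^y$ if $|\fq|>1$. So for large $|k|$ of fixed sign, each factor is a holomorphic function of $\tilde\fq^{|k|}$, times $\varrho^k$ in the case of a box.

Divide the sum into finitely many pieces. On each, the weak order of $0$ and the entries of $\pi$ is fixed, and each gap between consecutive values is either constant or runs over all large integers $k_i$. The summand is then $\prod\varrho^{n_ik_i}$, times $f$, times a holomorphic function of the $\tilde\fq^{k_i}$. Expand that function and sum the geometric series.
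\end{proof}

\subsection{Edges}
\begin{proof}[Proof of Theorem \ref{thm:edge}]
Let $\zeta$ be a framing of $\epsilon$. A \textbf{direction} $(i,j)$ defines a line of framings, obtained by adding $n\epsilon$ to $\zeta_i$ and subtracting it from $\zeta_j$. Put $x=\zeta_i$, $y=\zeta_j-\epsilon$ and $z_3=\epsilon$, so that $\zeta=z^y$. Let $\Phi=\Phi_x$, and let $\Phi'$ be the analogous map for $-\epsilon$. By Lemma \ref{lem:phi} the modules $E=\Phi(\cO[w^{\pm1}])$ and $E'=\Phi'(\cO[w^{\pm1}])$ depend only on the line. We prove (i) and (ii) by induction on the degree $d$, for all legs at once.

(i) By Proposition \ref{prop:ker}, $\Phi(K[w^{\pm1}])$ is a $K$-form of $(F_\epsilon)_d$. By induction and Lemma \ref{lem:span} it contains the basis of every framing on the line. This proves (i).

\emph{Poles of the pairing.} Since the $J_\lambda$ form a basis of the functionals vanishing on $\ker\Phi$, we have
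\[
\langle\Phi(f),\Phi'(g)\rangle=\sum c_{\lambda\mu}J_\lambda(f)J'_\mu(g),\qquad c_{\lambda\mu}\in K_0((s)).
\]
Let $f,g$ have integer coefficients. The substitution $(x,y)\mapsto(x-\epsilon,y+\epsilon)$ acts on the left side as $(f,g)\mapsto(e_df,e_d^{-1}g)$. It acts in the same way on $J_\lambda(f)J_\mu'(g)$, up to a constant in $K_0$. Each $c_{\lambda\mu}$ is therefore an eigenvector of the substitution, that is, a monomial in $s$.

The direction defines a grading of $R_0$ by the degree in $s$. Call it \textbf{active} if $\fp$ is not homogeneous. Apply Lemma \ref{lem:mero} to $J$ with $|\fq|<1$, and to $J'$, whose base is $\fq^{-1}$. We find:
\begin{itemize}
\item[($*$)] For an active direction, $\langle\Phi(f),\Phi'(g)\rangle\in\cO$ unless $\ell$ is spanned by $nx-m\epsilon$ or $ny+m\epsilon$ with $n\ge1$. In the first case $m\ge0$ if $f$ is a polynomial.
\end{itemize}

(ii) \emph{Case 1: some direction is active.} Being inactive is an equivalence relation on the four indices, so the active lines connect all framings. Fix an active direction $(i,j)$.

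We claim that the leg $y=\zeta_j-\epsilon$ is non-resonant, after possibly exchanging $i$ and $j$. This is clear if $\ell=0$. Otherwise let $\ell$ be spanned by $\sum\xi_c\zeta_c+b\epsilon$. Then $\xi_i\ne\xi_j$, and no three $\xi_c$ are equal. The leg $\zeta_j-\epsilon$ is resonant only if two of the $\xi_c$ with $c\ne j$ equal $\xi_j+b$. If this held for both $i$ and $j$, then $\{\xi_i,\xi_j\}=\{\xi_i+b,\xi_j+b\}$. So $b=0$ and three $\xi_c$ would be equal. This proves the claim.

By induction and Lemma \ref{lem:span} we get $L(\epsilon,\zeta)_d\subset E$, and likewise $L(-\epsilon,\zeta)_d\subset E'$. By ($*$) we have $\langle E,E'\rangle\subset\cO$. The two lattices are dual, so $L(\epsilon,\zeta)_d=E$. This depends only on the line.

\emph{Case 2: no direction is active.} Then $\fp$ is generated by a prime number or by a non-cyclotomic polynomial in $q^{\epsilon/2}$. So $\ell=0$, and all coefficients of the $J_\lambda$ are integral.

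For $\mu\vdash d$ let $\mu^-$ be $\mu$ without its first column, and put
\[
f_\mu=m_{\mu^-}\big[1+t_4+\dots+t_4^{d-1}-(1-t_2)W/w_0\big].
\]
It has degree less than $d$, so $\Phi(f_\mu)\in L(\epsilon,\zeta)$ by induction and Lemma \ref{lem:span}. The constant term of $J_\lambda(f_\mu)$ is $m_{\mu^-}(t_2^{\lambda_1},t_4t_2^{\lambda_2},\dots,t_4^{d-1}t_2^{\lambda_d})$. This has degree $\sum_k\lambda_k\mu^-_k$ in $t_2$, and in its leading coefficient the lowest power of $t_4$ has coefficient one.

The map $\mu\mapsto\mu^-$ is injective and monotone in each part. By the rearrangement inequality, applied for each $k$, the diagonal term of the determinant of these constant terms has strictly the largest degree in $t_2$. As $t_2,t_4$ stay algebraically independent modulo $\fp$, the determinant is a unit.

Now let $f\in\ZZ[w^{\pm1}]$ and write $\Phi(f)=\sum c_\mu\Phi(f_\mu)$ with $c_\mu\in K$. Applying the $J_\lambda$ shows that the expansion of $c_\mu$ in $s$ has integral coefficients. So $c_\mu\in\cO$ by Gauss's lemma, and again $L(\epsilon,\zeta)_d=E$.

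(iii) Let $i$ be the partner. Every direction $(i,j)$ is active. For a framing of non-zero slope the legs $\zeta_j\mp\epsilon$ are non-resonant. By (ii) and Lemma \ref{lem:span}, $L(\epsilon,\zeta)_d=\Phi(\cO[w])$ and $L(-\epsilon,\zeta)_d\subset E'$. If $\zeta$ has negative slope, ($*$) shows that $L(\epsilon,\zeta)_d$ pairs integrally with $E'$. Hence $L(\epsilon,\zeta)\subset L(\epsilon,\zeta')$ for every $\zeta'$ of non-zero slope on the line.

Any two framings of negative slope can be moved to a common one along such lines while lowering the slope. So they give the same lattice $L^-$, and it is contained in those of positive slope. These coincide with each other by duality.
\end{proof}

\subsection{Vertices}
In the next two lemmas we assume that $\ell$ contains none of $z_1,\dots,z_4$.

\begin{lem}\label{lem:lat}
If the leg $z_3$ of $v_1(x)$ is non-resonant, then $\Phi_x$ maps each of $\cO[w^{\pm1}]$, $e_d\cO[w]$ and $e_d^{-1}\cO[w^{-1}]$ onto $L_d$. If it is resonant with partner $x$, then $\Phi_x(\cO[w^{\pm1}])\subset L^+$.
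\end{lem}

\begin{proof}
We claim that the leg $y+nz_3$ of $v_1(x-nz_3)$ is non-resonant for large $|n|$. One of its four planes is $\QQ y+\QQ z_3$, which does not contain $\ell$. The other three vary with $n$ in pencils through $z_1$, $z_2$ and $z_4$. This proves the claim. By Lemma \ref{lem:span}, $\Phi_x(e_d^n\cO[w])$ is then the lattice of a framing of $z_3$, of non-zero slope in the resonant case. Apply Theorem \ref{thm:edge} and the symmetry between $x$ and $y$.
\end{proof}

\begin{lem}\label{lem:flop}
Let $\cA$ be an amplitude. Suppose that each neutral leg $z_j$ with $d_j>0$ is non-resonant at all four vertices of the conifold and its flop. If $\cA^+$ has coefficients in the lattices $L$, then so has $\cA$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lat} the frames may be chosen invertible over $\cO[[Q]]$. Let $\Psi=\Psi_3\otimes\Psi_4$ be their product. Choose $\tilde\Psi$ so that $\tilde\Psi^+$ is such a product for the flop. The columns of its factors are $\cO[Q^{\pm1}]$-combinations of amplitudes defined by lattice vectors on the two end legs. So $\tilde\Psi$ is integral by \eqref{eq:three} and Lemma \ref{lem:lat}.

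By Theorem \ref{thm:con}(iii) we have $\cA=\Psi C$ and $\tilde\Psi=\Psi U$ with $C,U$ rational, and the same relations hold for the flops. Thus $U$ has an integral expansion at $Q=0$, and $U^{-1}C=(\tilde\Psi^+)^{-1}\cA^+$ has one at $Q=\infty$.

A rational function over $\FF$ with such an expansion is defined over $K$. By Gauss's lemma it lies in the localisation of $\cO[Q]$ at $\fp\cO[Q]$. Hence so do the entries of $C$. Now $DP_3P_4$ lies in $\cO[Q]$ and has unit constant term. Therefore the Laurent polynomial $DP_3P_4C$ is integral, and so are the expansions of $C$ and $\cA$ at $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
We prove both parts for $V_I$, by induction on $|I|$. In each case we label the legs as $(x,y,z_2,z_3,z_4)=v_1(x)$.

\emph{At most three legs.} Choose the labelling so that $I\subset\{x,y,z_3\}$ and $y$ is non-resonant. Then $\ell$ contains no $z_c$. In part (ii) we can also arrange that either $z_3$ is non-resonant, or $(x,z_3)=(\omega_1,\omega_2)$. If $x$ is resonant, the slope of its framing $z$ has the sign of $r$. The claim follows from \eqref{eq:three} and Lemma \ref{lem:lat}.

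\emph{Four or five legs: the labelling.} We require $x,y,z_2\in I$. Put $x_m=x-mz_2$ for $m\ge0$. If $\ell=0$, any such labelling will do. Otherwise let $\xi=(\xi_x,\xi_y,\xi_2,\xi_3,\xi_4)$ be the coordinates of a generator of $\ell$, defined up to a common constant. A vertex has resonant legs exactly when three coordinates are equal. With $b_m=\xi_2+m(\xi_x-\xi_y)$, the coordinates at $v_1(x_m)$, $v_2(x_m)$ and $v_2(x_m-z_1)$ are
\begin{equation}\label{eq:lists}
(\xi_x,\xi_y,b_m,\xi_3,\xi_4),\qquad(b_{m+1},b_m,\xi_y,\xi_3,\xi_4),\qquad(b_{m+1},b_m,\xi_x,\xi_3,\xi_4).
\end{equation}

In part (i) no three coordinates of $\xi$ are equal. If some value is repeated, let $z_2\in I$ carry a repeated value. Among the other four legs at most one value is then repeated, and it differs from $\xi_2$. Choose $x,y\in I\setminus\{z_2\}$ with $\xi_x\ne\xi_y$, ordered so that $b_m$ moves away from that value. Then no list in \eqref{eq:lists} has three equal entries.

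In part (ii) the resonant legs have non-zero coordinates $a,a'$, and the others have coordinate $0$. We label as follows.
\begin{itemize}
\item If both resonant legs lie in $I$ and $r<0$, then $aa'>0$. Take $(x,z_2)=(\omega_1,\omega_2)$, so that $\xi=(a,0,a',0,0)$.
\item If both lie in $I$ and $r>0$, then $aa'<0$. Take $\xi=(a,a',0,0,0)$.
\item If one of them is not in $I$, call it $z_4$ and take $\xi=(0,a,0,0,a')$.
\end{itemize}
In each case only the value $0$ can occur three times in a list of \eqref{eq:lists}, and it never occurs four times. So the neutral legs in $I$ are non-resonant at all these vertices. Also $\ell$ contains no $z_c$.

\emph{Four or five legs: the flops.} Give the first two legs of all these vertices the lattices of the framing $z$. Give the leg $z_2$ the lattice $L$ or $L^+$. By induction, $v_1(x_m)$ with legs $I\setminus\{y\}$ is integral. So is $v_2(x_m)$ with its first two legs and the neutral legs of $I$. Here we use that if the first two legs are resonant with each other, with ratio $r'\ne-1$, their slopes are $1+r'$ and $1+1/r'$. These are both positive for $r'>0$ and have opposite signs for $r'<0$.

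Put $U_0=\cO\subset\Sym_\cO$, and let $U_n$ be spanned by the homogeneous components of $T_2U_{n-1}$. It contains $h_\mu[[z_2]X]$ for every $\mu$ with at most $n$ parts, so $\bigcup U_n=\Sym_\cO$. We claim that for all $m$, pairing the second leg of $V_I(v_1(x_m))$ with $U_n$ gives integral tensors.

For $n=0$ this was just noted. For $n>0$, glue $v_1(x_m)$ to $v_2(x_m-z_1)$. Pair the far end with $g\in U_{n-1}$, apply lattice functionals to $x_m$ and $z_2$, and leave $z_1$ empty. This defines amplitudes $\cA$. The flop consists of $v_2(x_m)$ and of $v_1(x_{m+1})$ paired with $g$, so $\cA^+$ is integral. By Lemma \ref{lem:flop}, $\mathcal Z(Q)\cA$ is integral. Take its component with all neutral degrees at the first vertex. Its coefficients in $Q$ are the pairings of $V_I(v_1(x_m))$ with the homogeneous components of $T_2g$. This proves the claim, and the case $m=0$ is the theorem.
\end{proof}

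\appendix
\section{The resolved conifold near $Q=1$}\label{app}

We prove Theorem \ref{thm:con}. We enlarge $\Bbbk$ to its algebraic closure and embed it in $\CC$. Put $e=z_1-x$ and $\kappa=z_1+z_2=-z_3-z_4$.

\subsection{Ancestors}
Let $o_1,o_2$ be the fixed points, and let $H$ be the divisor class with $H|_{o_1}=0$ and $H|_{o_2}=-e$. By the mirror theorem \cite{Gi98}, the quantum relation is $H(H+e)=Q(x-H)(z_2-H)$. Put $\theta=\delta Q\partial_Q$. A section $\sigma$ is \textbf{flat} with parameter $\delta$ if $\theta\sigma=H*\sigma$. It is determined by $I=(\sigma,1)$, which solves the hypergeometric equation
\begin{equation}\label{eq:ode}
\theta(\theta+e)I=Q(x-\theta)(z_2-\theta)I .
\end{equation}

We use the following results of Givental \cite{Gi01}; see also \cite{Zo}.
\begin{itemize}
\item The descendant insertion $[o]/(\delta-\psi)$ equals an ancestor insertion $\sigma/(\delta-\bar\psi)$, where $Q^{H|_o/\delta}\sigma$ is flat and $\sigma|_{Q=0}=[o]$. The unstable terms are $\delta(\sigma,1)$ and $(\sigma,\sigma')/(\delta+\delta')$.
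\item The ancestor correlators are given by the graph sum of a symplectic series $R(\delta)$. It is determined by two conditions. First, $R(\delta)\mathsf e_i\exp(\mathsf u_i/\delta)$ is flat, where $\mathsf e_i$ are the normalised idempotents and $\mathsf u_i$ the canonical coordinates. Second, at $Q=0$ it acts at each fixed point by the product over the tangent weights $a$ of
\[
\rho(a)=\exp\Big(-\sum_{n\ge1}\frac{B_{2n}}{2n(2n-1)}(\delta/a)^{2n-1}\Big).
\]
\end{itemize}

By localisation, the variable $\alpha_k$ on a leg $\epsilon$ at $o$ corresponds to such an insertion with $\delta=\epsilon/k$. With the $\gamma$-factors included, the mirror theorem gives
\[
(\sigma,1)=c'_k(\epsilon)\sum_{n\ge0}Q^n\prod_D\gamma_\delta\big(D|_o+(n\deg D+1)\delta\big)^{-1}.
\]
Here $D$ runs over $H,H+e,x-H,z_2-H,z_3,z_4$, the constant depends only on $(\epsilon,k)$, and $\gamma_\delta((m+1)\delta)^{-1}$ means $1/(m!\,\delta^m)$ for $m\in\ZZ$. For a charged leg the sum stops at $n=k$. The flopped sum is the same one read backwards, so $\sigma=Q^k\sigma^+$.

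The integrals $\int\eta^{-x/\delta}(1-\eta)^{z_1/\delta}(1-Q\eta)^{z_2/\delta}\,d\eta/\eta$ solve \eqref{eq:ode}. So $(1,R\mathsf e_i)/(1,\mathsf e_i)$ is the normalised stationary phase series at the $i$-th critical point, times a factor independent of $Q$. As $Q\to0$ the integral becomes a Beta integral, in $\eta$ or in $Q\eta$. Stirling's formula then shows that this factor is $\prod_{c=1}^4\rho(z_c)$ for both $i$.

This description is invariant under $\eta\mapsto\eta/Q$, which exchanges $z_1$ with $z_2$ and $Q$ with $Q^{-1}$. The quantum relation and the pairing on the span of $1,H$ are also flop invariant. Hence the ancestor correlators of $1$ and $H$ are rational in $Q$, agree with those of the flop, and are regular at $0$ and $\infty$.

Their poles can lie only at $Q=1$ or on the discriminant
\[
e^2+2Q\big(e(x+z_2)+2xz_2\big)+Q^2(x-z_2)^2 .
\]
This polynomial is irreducible over the original field of weights, and it vanishes at $e=Q=0$. The Taylor coefficients of a correlator at $Q=0$ are regular along $e=0$, since the zero section is compact. By faithful flatness of completion, the correlator lies in the local ring at $(e,Q)$. So the discriminant is not a pole.

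Thus an amplitude has the form $\cA=\mathcal S\cA^{\rm anc}$, and $\cA^+=\mathcal S^+\cA^{\rm anc}$. Here $\cA^{\rm anc}$ is a collection of multilinear forms on the span of $1,H$, one for each pair of partitions of $d_3,d_4$. Its coefficients in $u$ lie in $\Bbbk[Q^{\pm1},(1-Q)^{-1}]$, with uniformly bounded poles at $0$ and $\infty$. The maps $\mathcal S,\mathcal S^+$ evaluate these forms on the sections $\sigma$ of the neutral legs. For each $\delta$, the two sections at $Q=0$ have determinant a constant times $(1-Q)^{\kappa/\delta}$.

\subsection{The anti-diagonal case}
Put
\[
a_\lambda=\frac1{[z_4]}+[z_4]\sum_{(i,j)\in\lambda}q^{(i-j)z_4},\qquad b_\mu=\frac1{[z_3]}+[z_3]\sum_{(i,j)\in\mu}q^{(i-j)z_3}.
\]

\begin{lem}\label{lem:ad}
Specialise $z_1=-z_3$ and $z_2=-z_4$. Keep only the legs $x$ and $z_3$ at $o_1$ and the leg $z_4$ at $o_2$. Identify the bare variables of the last two legs with power sums, times $u$ and suitable non-zero constants. Then the coefficient of $s_\lambda\otimes s_\mu$ in the glued series is $\Exp(Qa_\lambda b_\mu)$ times a series in the variables of the leg $x$. The coefficients of this series are polynomials in $Q$, and its constant term is non-zero and independent of $Q$.
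\end{lem}

\begin{proof}
By Mumford's relation the vertices are threefold Calabi--Yau vertices with genus parameters $z_4$ and $z_3$. By \cite{LLLZ,MOOP} their Schur coefficients are topological vertices, up to one framing factor on each leg. The framing factors on the compact edge do not depend on the external partitions, and they cancel as in \cite[\S\S2.2, 3.3]{Sch}. What remains is the strip sum of \cite{IKP}. Up to transpositions, signs and factors independent of $Q$, it is
\[
\sum_{\tau,\eta}Q^{|\tau|}s_{\nu/\eta}[a_{\lambda^t}]\,s_{\tau/\eta}[a_\lambda]\,s_\tau[b_\mu]=\Exp(Qa_\lambda b_\mu)\,s_\nu[a_{\lambda^t}+Qb_\mu],
\]
where $\nu$ labels the leg $x$. The signs in the exponential are fixed by the genus zero term $\mathrm{Li}_3(Q)/(u^2z_3z_4)$. Transposing $\lambda$ or $\mu$ amounts to a rescaling of the power sums.
\end{proof}

\subsection{Universality}
The arguments of this subsection apply both to general and to anti-diagonal weights. Put $Q=\exp t$. The operator $H*$ has a simple pole at $t=0$, and its residue has eigenvalues $0$ and $\kappa$. The corresponding vectors $\mathsf e_A,\mathsf e_B$ are regular. We have $(1,\mathsf e_A)\ne0$ at $t=0$, and
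\[
(1,\mathsf e_B)=ct+O(t^2),\qquad c^2=-1/(\kappa^3z_3z_4).
\]
The critical point $A$ stays non-degenerate. At $B$, substituting $\eta=1+(Q^{-1}-1)\eta'$ gives the limit $\int\eta'^{z_1/\delta}(1-\eta')^{z_2/\delta}d\eta'$. Hence $R$ is regular at $t=0$, and
\[
(1,R\mathsf e_B)=ct\,\rho_B\,\frac{\kappa}{\kappa+\delta}+O(t^2),\qquad\rho_B=\rho(\kappa)\rho(z_3)\rho(z_4).
\]
Both $c$ and $\rho_B$ depend only on $z_3$ and $z_4$.

Write $\mathsf u_B=\kappa\log t+g(t)$ with $g(0)=0$. Let $t^{\kappa/\delta}\sum\mathsf P_n(\delta)t^n$ be the flat section with $\mathsf P_0=\mathsf e_B(0)$. Then
\[
f(\delta):=R(\delta)\mathsf e_B/\rho_B=\exp(-g/\delta)\sum\mathsf P_nt^n,
\]
because both sides solve the same recursion and have the same pairing with $1$ to first order. The left side is regular at $\delta=0$. So the recursion shows:
\begin{itemize}
\item[($\dagger$)] For $n\ge1$ the coefficient of $t^n$ in $f$ is rational in $\delta$ and vanishes at infinity. It has at most simple poles, located at $-\kappa/m$ with $1\le m\le n$.
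\end{itemize}
Pairing the differential equation with $1$ also shows that the coefficient of $\delta^{-1}$ in $(1,f)$ at infinity is exactly $c\kappa t$.

For our legs $\kappa/\delta\notin\ZZ$. So up to scale there is one flat section regular at $t=0$, and it satisfies $(\sigma,f(-\delta))=0$. The charged legs are of this kind. Let $\mathbf r$ be variables for such regular insertions. Let $\beta_{j,k}$, for $j=3,4$, be variables for the insertions $uf(\delta)/(\delta-\bar\psi)$ with $\delta=z_j/k$.

Consider the two neutral legs of Lemma \ref{lem:ad}. By Euler's transformation of ${}_2F_1$, their functions $(\sigma,1)$ are $(1-Q)^{1+\kappa/\delta}$ times polynomials. So their flat sections are non-zero multiples of $\exp(\mathsf u_B/\delta)f(\delta)$. We use these constants, and those of the lemma, to view the $\beta_{j,k}$ as multiples of power sums. Put
\[
G_{\lambda\mu}=(1-Q)^{-\kappa(|\lambda|/z_3+|\mu|/z_4)}\Exp\big(Q(a_\lambda b_\mu-a_\varnothing b_\varnothing)\big).
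\]

\begin{prop}\label{prop:loc}
In the glued series divided by $\mathcal Z$, the coefficient of $s_\lambda\otimes s_\mu$ and of any monomial in $\mathbf r$ lies in $G_{\lambda\mu}\cdot\Bbbk[[t]]((u))$. In genus at least two, the polar part of $\log\mathcal Z$ at $t=0$ is the same as for anti-diagonal weights.
\end{prop}

\begin{proof}
\emph{Step 1: the graph sum.} The action of $R$-matrices is a group action \cite[\S2]{PPZ}. So we may absorb $\rho_B$ into the vertices of type $B$ and use $f$ in place of $R\mathsf e_B$. By the dilaton equation, a $B$-vertex may be given the weight $(ct)^{2-2g-n}$ and the translation $\psi\big(ct-(1,f(-\psi))\big)$. Write this translation as $\mathsf T_0+\mathsf T_1$, with $\mathsf T_0=-ct\psi^2/(\kappa-\psi)$ and $\mathsf T_1=O(t^2)$.

The other insertions at a $B$-vertex, apart from $\beta$-legs, are regular legs and edges:
\[
\frac{(\sigma,f(-\psi))}{\delta-\psi},\qquad-\frac{(f(-\psi),R(-\psi')\mathsf e_A)}{\psi+\psi'},\qquad\mathsf E(\psi,\psi')=\frac{1-(f(-\psi),f(-\psi'))}{\psi+\psi'} .
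\]
The apparent poles cancel. By ($\dagger$) and partial fractions, these insertions and $\mathsf T_1$ are series in the functions $\phi_m=t^m/(\kappa-m\psi)$, $m\ge1$, with coefficients regular at $t=0$. For $\mathsf E$ this holds in both variables simultaneously.

Let $\cB(\mathbf p,\beta)$ be the exponential of the generating series of single $B$-vertices with translation $\mathsf T_0$ and at least one insertion of
\[
\sum_mp_m\phi_m+\sum_{j,k}\frac{u\beta_{j,k}}{z_j/k-\psi}.
\]
We include the unstable terms that involve $\beta$, namely $\langle\frac1{\delta-\psi}\rangle_0=ct\delta+\mathsf T_0(-\delta)$ and $\langle\frac1{\delta-\psi},h\rangle_0=h(-\delta)$. The series $\cB$ depends only on $z_3,z_4$.

A $\beta$-leg inserts $\frac1{\delta-\psi}+\mathsf E(-\delta,\psi)$ at a $B$-vertex. At an $A$-vertex it inserts the edge term evaluated at $\psi=-\delta$. The unstable $B$-vertices reproduce exactly these corrections, as well as the unstable terms of the conifold that involve $\beta$. Hence, up to closed terms of genus at most one, the glued series is
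\begin{equation}\label{eq:blob}
\exp(F^B)\,\big[\exp\big(\mathcal D_0(\mathbf r)+\mathcal D(\mathbf r,\partial_{\mathbf p})\big)\,\cB\big]_{\mathbf p=0}.
\end{equation}
Here $F^B$ collects the $B$-vertices without insertions, and it depends only on $z_3,z_4$. The series $\mathcal D_0$ and $\mathcal D$ collect the connected pieces of the complement of the $B$-vertices, with no attaching point and with at least one respectively. Their coefficients are regular at $t=0$.

A piece of genus $g$ with $j$ attaching points carries $u^{2g-2+2j}$. So $\mathcal D$ has coefficients in $\Bbbk[[t,u]]$, and modulo $(t,u)$ it has the form $\sum p_m(\mathbf r)\partial_{p_m}$. Since $\mathsf T_1=O(t^2)$, we have $p_1(0)=0$.

\emph{Step 2: the leg $x$ detects all $p_m$.} Let $r_k$ be the variable of $\alpha_k$ on the leg $x$. The residue of $\mathsf P_m$ at $\delta=-\kappa/m$ is a multiple of $\mathsf e_A(0)$. It is non-zero, because $t^{\kappa/\delta}\sum(1,\mathsf P_n)t^n$ is proportional to
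\[
\frac{(1-Q)^{1+\kappa/\delta}}{\kappa+\delta}\ {}_2F_1\Big(1+\frac{z_1}\delta,\,1+\frac{\kappa-x}\delta;\,2+\frac\kappa\delta;\,1-Q\Big).
\]
A regular flat section also starts with a non-zero multiple of $\mathsf e_A(0)$. So $\partial p_m/\partial r_k(0)$ is the Cauchy matrix $(x/k-\kappa/m)^{-1}$, up to non-zero row and column factors. Any finite set of the $p_m(\mathbf r)$ is therefore part of a formal coordinate system.

\emph{Step 3: regularity of $\cB$.} Give $t$ and $u$ degree one, and call a series regular if it has no negative power of $t$. Let $\cB_{\lambda\mu}$ be the coefficient of $s_\lambda\otimes s_\mu$. Its coefficient of $\prod p_{m_i}$ is homogeneous of degree $\sum(m_i-1)$. Also $\cB_{\lambda\mu}(0)\ne0$, since its leading term in $u$ is a non-zero multiple of $(t/u)^{|\lambda|+|\mu|}$. Put
\[
h=\cB_{\lambda\mu}(\mathbf p)/\cB_{\lambda\mu}(0),\qquad Y(\mathbf r)=[\exp(\mathcal D)\,h]_{\mathbf p=0},
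\]
and let $h_n,Y_n$ be their parts of degree $n$. We claim that $h$ is regular.

Since $\cB$ is universal, we may take anti-diagonal weights. Then $Y(\mathbf r)/Y(0)$ is regular by Lemma \ref{lem:ad}. Its degree zero part is $Y_0(\mathbf r)=h_0(p_1(\mathbf r))$, so $h_0$ is regular. Let $n\geq1$ and suppose $h_0,\dots,h_{n-1}$ are regular. Modulo regular series we then have
\[
h_n(\mathbf p(\mathbf r))\equiv Y_n(\mathbf r)\equiv Y_n(0)\,h_0(p_1(\mathbf r)).
\]
By Step 2 the polar part of $h_n$ depends only on $p_1$. But every monomial of $h_n$ contains some $p_m$ with $m\ge2$. So $h_n$ is regular.

\emph{Step 4: conclusion.} For either choice of weights, $Y$ is now regular, and $Y(0)$ is $1$ plus terms of positive degree. Comparing \eqref{eq:blob} with Lemma \ref{lem:ad} shows that $\cB_{\lambda\mu}(0)$ is $G_{\lambda\mu}$ times a regular series. Both assertions follow from \eqref{eq:blob} for general weights.
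\end{proof}

\subsection{The proof of Theorem \ref{thm:con}}
(i) In genus $g\ge2$ the coefficient of $\log\mathcal Z$ is rational, vanishes at $Q=0$, and has its only pole at $Q=1$. So it is determined by its polar part, and it agrees with the anti-diagonal one. In genus zero it is $\mathrm{Li}_3(Q)/z_3z_4$.

In genus one we integrate $1+\kappa\lambda_1/z_3z_4$ over the proper moduli space of the threefold. The integral of $1$ is a number. The integral of $\lambda_1$ is a linear form in the weights of the threefold. It is invariant under exchanging the two fixed points or the two summands, so it is a multiple of $\kappa$. Thus $\mathcal Z$ depends only on $z_3,z_4$, and Lemma \ref{lem:ad} evaluates it.

(ii) By Proposition \ref{prop:loc} with $G_{\varnothing\varnothing}=1$, the coefficients of $\cA^{\rm anc}$ have no pole on $\CC^\times$. Their poles at $0$ and $\infty$ are uniformly bounded.

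(iii) For each $\delta$, the vector $f(\delta)$ and the regular flat section form a basis over $\Bbbk[[t]]$. In these bases $\cA^{\rm anc}$ is a regular vector multiplied by a diagonal matrix $\mathsf G$ with entries $G_{\lambda\mu}$. Taking logarithms shows that $G_{\lambda\varnothing}$ is $(1-Q)^{|\lambda|}$ times a unit of $\Bbbk[(1-Q)^{-1}][[u]]$.

As in (ii), $\det\Psi_3^{\rm anc}/\det\mathsf G$ is therefore a Laurent polynomial. In $\det\mathcal S\cdot\det\mathsf G$ the explicit powers of $1-Q$ cancel. What is left is a constant times a product of factors $\Exp(Q(a_\lambda-a_\varnothing)/[z_3])$. This gives the formula for $\det\Psi_3$, and $\Psi_4$ is treated in the same way.

Put $C=(\Psi_3^{\rm anc}\otimes\Psi_4^{\rm anc})^{-1}\cA^{\rm anc}$. We have
\[
G_{\lambda\mu}/(G_{\lambda\varnothing}G_{\varnothing\mu})=\Exp\big(Q(a_\lambda-a_\varnothing)(b_\mu-b_\varnothing)\big),
\]
which is a finite product of factors $(1-Qq^{a/2})^{\pm1}$. Let $D$ be a common denominator of these ratios. By Cramer's rule the coefficients of $DP_3P_4C$ have no pole on $\CC^\times$, and their poles at $0$ and $\infty$ are bounded. So it is a Laurent polynomial. Now apply $\mathcal S$ and $\mathcal S^+$.

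(iv) For $\delta=z_3/k$ the exponent differences of \eqref{eq:ode} are $ke/z_3$, $k\kappa/z_3$ and $k(x-z_2)/z_3$. They are algebraically independent, so the Zariski closure of the monodromy contains $\mathrm{SL}_2$. The projective monodromies for distinct $k$ are not conjugate. By the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{Ka}, the closure of the joint monodromy contains $\prod_{k\le d}\mathrm{SL}_2$. Consequently each multilinear form in $\cA^{\rm anc}$ vanishes as soon as it vanishes on one product of non-zero flat sections.

In particular the form of the partition $(1^d)$ vanishes. Let $G_{\lambda\varnothing}\,g_\lambda$, for $\lambda\vdash d$, be the components of $\cA^{\rm anc}$ without regular neutral insertions. Here $g_\lambda\in\Bbbk[[t]]((u))$. The coefficient of $\beta_{3,1}^d$ gives $\sum\dim(\lambda)\,G_{\lambda\varnothing}\,g_\lambda=0$. It suffices to show that the $G_{\lambda\varnothing}$ are linearly independent over the fraction field of $\Bbbk[[t,u]]$. Indeed, all $g_\lambda$ then vanish, and hence so do all the forms.

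The substitution $\tau:t\mapsto t+uz_3$ multiplies $G_{\lambda\varnothing}/G_{\mu\varnothing}$ by $\Exp(Qq^{z_3/2}(a_\lambda-a_\mu))$. A relation of minimal length would make this multiplier equal to $g/\tau(g)$ for some $\lambda\ne\mu$ and some $g$ in the fraction field. Its orders along each $\tau$-orbit of primes would then sum to zero. But its zeros and poles lie on the lines $t+u(z_3+nz_4)/2=0$, $n\in\ZZ$, which belong to distinct orbits. Since $a_\lambda\ne a_\mu$, this is a contradiction.\qed

\end{document}
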